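\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of an exponential lower bound\\ for $p$-centered colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring is \emph{$p$-centered} if each connected subgraph that receives at most $p$ colors has a vertex whose color is unique in that subgraph.
Dubois, Joret, Perarnau, Pilipczuk, and Pitois found a class of graphs whose $r$-shallow minors have density at most $r+2$ and whose $p$-centered colorings need $2^{\Omega(\sqrt{p})}$ colors.
We give a short, self-contained proof of this theorem, which also improves the bound to $2^{p/8}$.

For completeness, we include a condensed version of their proof of a second lower bound, for graphs of maximum degree $\Delta$.
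\end{abstract}

\section{Introduction}

Let $p\geq 1$ be an integer. A coloring of the vertices of a graph is \emph{$p$-centered} if, whenever a connected subgraph receives at most $p$ colors, one of these colors occurs on exactly one of its vertices.

These colorings measure sparsity: a class has bounded expansion precisely when, for each $p$, its members have $p$-centered colorings with a bounded number of colors~\cite{NO08}. How fast this number grows depends on the class. Dubois, Joret, Perarnau, Pilipczuk, and Pitois~\cite{DJPPP} proved two lower bounds on it. The purpose of this note is to simplify and strengthen the first of them.

\paragraph{Exponential lower bound in a class of linear expansion.}
A graph $H$ is an \emph{$r$-shallow minor} of $G$ if $G$ has disjoint connected subgraphs $(I_h)_{h\in V(H)}$, each of radius at most $r$, such that some edge of $G$ joins $I_h$ to $I_{h'}$ whenever $hh'\in E(H)$. The largest value of $|E(H)|/|V(H)|$ over these graphs $H$ is denoted by $\nabla_r(G)$, and its supremum over a class $\mathcal G$ by $\nabla_r(\mathcal G)$. The class has \emph{polynomial expansion} if $\nabla_r(\mathcal G)$ is bounded by a polynomial in $r$.

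When a fixed minor is excluded, a number of colors polynomial in $p$ is enough~\cite{PS21,HLMR}. Dubois et al.~\cite[Theorem~1.1]{DJPPP} showed that this does not extend to polynomial expansion: there are a constant $c>0$ and a class with $\nabla_r\leq r+2$ in which $2^{c\sqrt p}$ colors are needed for every $p\geq 1$. In Section~\ref{sec:exp} we prove the following, which contains their theorem with $c=1/8$.

\begin{theorem}\label{thm:exp}
There is a subgraph-closed class $\mathcal G$ with $\nabla_r(\mathcal G)\leq r+2$ for all integers $r\geq 0$ such that, for each integer $p\geq 1$, some graph in $\mathcal G$ has no $p$-centered coloring with fewer than $2^{p/8}$ colors.
\end{theorem}

The proof in~\cite{DJPPP} subdivides a variant of the bounded-treewidth graphs of D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS}. It splits the colors into two palettes, maintains families of ``threats'' through a two-parameter induction, and takes the bound on $\nabla_r$ from Grohe et al.~\cite{GKRSS}. We work with a different class and need none of these steps. The lower bound comes from the pigeonhole principle, and the bound on $\nabla_r$ is proved directly.

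Our graphs are instances of the \emph{scaffolding} construction of Dvo\v{r}\'ak, Pek\'arek, Ueckerdt, and Yuditsky~\cite{DPUY}. They applied it to graphs spanned by a binary tree, with children ordered before parents, and obtained a class with polynomial strong coloring numbers and exponential weak coloring numbers. What we add is the observation that the construction also forces many colors in a centered coloring. We are not aware of an earlier exponential lower bound for $p$-centered colorings in a class of polynomial expansion.

\paragraph{Lower bound in terms of the maximum degree.}
For maximum degree $\Delta$, it is known that $O(p\,\Delta^{2-1/p})$ colors suffice~\cite{DFMS}. The second result of Dubois et al.\ says that this is nearly best possible.

\begin{theorem}[{\cite[Theorem~1.3]{DJPPP}}]\label{thm:deg}
There is an absolute constant $c>0$ with the following property. If $p\geq 1$ and $\Delta$ is large enough in terms of $p$, then some graph of maximum degree at most $\Delta$ has no $p$-centered coloring with fewer than $c\,p\,\Delta^{2-1/p}\ln^{-1/p}\Delta$ colors.
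\end{theorem}

Section~\ref{sec:deg}, which is independent of Section~\ref{sec:exp}, proves this with $c=1/216$. Here we claim no new method. The random graph, the family of paths, and the use of Janson's inequality all come from~\cite{DJPPP}, which follows the strategy of~\cite{AMR,FRR}. We only shorten the calculation, by choosing the parameters directly from $\Delta$.

\section{Classes of polynomial expansion}\label{sec:exp}

For an integer $k\geq 1$, let $T_k$ be the rooted tree obtained from the complete binary tree of depth $k$ by replacing each edge with a path of length $4$. It has diameter $8k$ and
\[
n=2^{k+3}-7\geq 2^{k+1}
\]
vertices, and each vertex with two children has depth divisible by $4$. We count a vertex among its own ancestors and descendants.

Identify the vertices of $T_k$ with $0,1,\dots,n-1$ in \emph{postorder}: to number a subtree, first number the subtrees of the children of its root, one after the other, and then the root. We use only the following property.
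\begin{equation}\label{eq:post}
\text{The descendants of each vertex $v$ form an interval of integers with maximum $v$.}
\end{equation}

The vertices of the graph $G_k$ are the words of length $0,1,\dots,n-1$ over an alphabet of $n^n$ letters. Thus the length $|x|$ of a word $x$ is a vertex of $T_k$. Two words are adjacent in $G_k$ if one is a prefix of the other and their lengths are adjacent in $T_k$. We say that $y$ \emph{extends} $x$ if $x$ is a prefix of $y$, allowing $y=x$.

\begin{lemma}\label{lem:colors}
Every $8k$-centered coloring of $G_k$ uses at least $n$ colors.
\end{lemma}

\begin{lemma}\label{lem:sparse}
For every integer $r\geq 0$ we have $\nabla_r(G_k)\leq r+2$.
\end{lemma}

Theorem~\ref{thm:exp} follows by letting $\mathcal G$ consist of all subgraphs of $G_1,G_2,\dots$. Indeed, Lemma~\ref{lem:sparse} gives $\nabla_r(\mathcal G)\leq r+2$. If $p\geq 8$, put $k=\lfloor p/8\rfloor$. A $p$-centered coloring of $G_k$ is also $8k$-centered, so by Lemma~\ref{lem:colors} it uses at least $2^{k+1}>2^{p/8}$ colors. If $1\leq p<8$, a single edge already needs $2>2^{p/8}$ colors.

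We now prove the two lemmas. The first proof starts with the folklore fact that a colored tree with large enough branching contains a binary subtree whose levels are monochromatic.

\begin{proof}[Proof of Lemma~\ref{lem:colors}]
Let $f$ color $G_k$ with fewer than $n$ colors. Going from long words to short ones, we give each word $w$ a sequence $s(w)$ of $n-|w|$ colors. If $|w|=n-1$, let $s(w)=(f(w))$. Otherwise, as the letter $a$ varies, $s(wa)$ takes fewer than $n^n$ values, so $s(wa)=s(wb)$ for two distinct letters $a$ and $b$. Call $wa$ and $wb$ the \emph{successors} of $w$, and let $s(w)$ be $f(w)$ followed by $s(wa)$.

Let $B$ be the set of words reached from the empty word by taking successors zero or more times, and let $(c_0,\dots,c_{n-1})$ be the sequence of the empty word. Passing to a successor deletes the first term of the sequence. Hence every $w\in B$ has color $c_{|w|}$.

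There are fewer than $n$ colors, so $c_i=c_j$ for some $i<j$. Let $P$ be the path from $i$ to $j$ in $T_k$. Each vertex of $P$ is an ancestor of $i$ or of $j$, so $i$ is the smallest vertex of $P$ by~\eqref{eq:post}. Fix a word $x\in B$ of length $i$, and put
\[
X=\{\,y\in B : y \text{ extends } x \text{ and } |y|\in V(P)\,\}.
\]

The graph $G_k[X]$ is connected. To see this, extend any $y\in X$ to a word of length $n-1$ in $B$. The prefixes of this word with lengths in $V(P)$ belong to $X$, and they form a copy of $P$ containing both $x$ and $y$.

Since $c_i=c_j$, every color on $X$ equals $c_\ell$ for some $\ell\in V(P)\setminus\{i\}$. There are at most $8k$ such $\ell$, and for each of them $X$ contains $2^{\ell-i}\geq 2$ words of length $\ell$. So $X$ receives at most $8k$ colors, each at least twice, and $f$ is not $8k$-centered.
\end{proof}

The second proof is the usual argument that bounds $\nabla_r$ by a strong coloring number (see~\cite{Zhu,notes}), written out for $G_k$.

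\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $H$ be an $r$-shallow minor of $G_k$, witnessed by $(I_h)_{h\in V(H)}$. It suffices to find a vertex of degree at most $r+2$ in $H$, since we may then delete it and repeat. Pick a shortest word $x_h$ in each $I_h$. Choose $h$ with $|x_h|$ largest, and write $x=x_h$ and $i=|x|$.

Let $Q$ be the set of ancestors of $i$ in $T_k$ at distance at most $4r$ from $i$, and let $C$ be the set of vertices outside $Q$ whose parent is in $Q$. At most $r+1$ vertices of $Q$ have two children. So the vertices of $Q$ have at most $|Q|+r+1$ children in total, of which $|Q|-1$ lie in $Q$. Therefore $|C|\leq r+2$. We claim that, for every neighbor $h'$ of $h$, the subgraph $I_{h'}$ contains a prefix of $x$ with length in $C$. As these subgraphs are disjoint, the claim shows that $h$ has degree at most $r+2$.

There is a path of length at most $4r+1$ from $x$ to $x_{h'}$ with all its vertices in $I_h$ or $I_{h'}$. The word $x_{h'}$ does not extend $x$, because it is different from $x$ and no longer than $x$. Let $y$ be the first word on the path that does not extend $x$, and let $z$ be the word before it. Then $z$ extends $x$, and one of $y,z$ is a prefix of the other, so $y$ must be a proper prefix of $x$. Since $x$ is a shortest word in $I_h$, the word $y$ lies in $I_{h'}$.

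Finally, $|y|<i\leq |z|$, and $|y|$ and $|z|$ are adjacent in $T_k$. By~\eqref{eq:post}, $|z|$ is the parent of $|y|$ and an ancestor of $i$. Taking lengths turns the subpath from $x$ to $z$ into a walk of length at most $4r$ in $T_k$, so $|z|\in Q$. As $|y|<i=\min Q$, we get $|y|\in C$. This proves the claim.
\end{proof}

The proof of Theorem~\ref{thm:exp} is now complete.

\section{Graphs of bounded degree}\label{sec:deg}

We turn to Theorem~\ref{thm:deg}, following~\cite{DJPPP}. For $p=1$ take $K_{\Delta+1}$. Now fix $p\geq 2$. Asymptotic notation refers to $\Delta\to\infty$, and implied constants may depend on $p$. Put
\[
m=\Bigl\lfloor \frac{p}{216}\,\Delta^{2-1/p}\ln^{-1/p}\Delta\Bigr\rfloor
\qquad\text{and}\qquad q=\frac{\Delta}{6m}.
\]
For large $\Delta$ we have $q<1$ and $m\leq\Delta^{2-1/p}$. Let $G$ be the random graph on $3m$ vertices in which each edge is present independently with probability $q$.

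We use two standard inequalities. By Chernoff's bound, a binomial variable with mean at most $\lambda$ exceeds $2\lambda$ with probability at most $e^{-\lambda/3}$. By Janson's inequality~\cite[Theorem~8.1.1]{AS}, if $\mathcal F$ is a family of sets of potential edges, then $G$ contains no member of $\mathcal F$ with probability at most $e^{-\mu+D/2}$. Here $\mu=\sum_{F\in\mathcal F}q^{|F|}$, and $D$ is the sum of $q^{|F\cup F'|}$ over ordered pairs of distinct, intersecting members $F,F'$ of $\mathcal F$.

\begin{lemma}\label{lem:fixed}
Each fixed map $f\colon V(G)\to\{1,\dots,m\}$ is a $p$-centered coloring of $G$ with probability at most $\Delta^{-(6-o(1))m}$, where the $o(1)$ term does not depend on $f$.
\end{lemma}

There are $m^{3m}\leq\Delta^{(6-3/p)m}$ such maps. So the lemma shows that, with probability $1-o(1)$, every $p$-centered coloring of $G$ uses at least $m+1$ colors. Each expected degree is at most $\Delta/2$, so the maximum degree exceeds $\Delta$ with probability at most $3m\,e^{-\Delta/6}=o(1)$. This gives Theorem~\ref{thm:deg} with $c=1/216$.

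\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Pairing up vertices inside the color classes leaves at most $m$ vertices unpaired, so we can fix $m$ disjoint monochromatic pairs $\{x_1,y_1\},\dots,\{x_m,y_m\}$. Let $\mathcal F$ consist of the paths
\[
x_{a_1}\cdots x_{a_p}\,y_{b_1}\cdots y_{b_p},
\]
viewed as edge sets, where $a_1,\dots,a_p$ are distinct and $b_1,\dots,b_p$ is a reordering of them with $b_p=a_p$. If $G$ contains one of these paths, then $f$ is not $p$-centered. Using $(p-1)!\geq (p/e)^p/p\geq(p/6)^p$, we get
\[
\mu=(1-o(1))\,m^p\,(p-1)!\,q^{2p-1}
\geq(6-o(1))\,m\,\Delta^{2p-1}\Bigl(\frac{p}{216m}\Bigr)^{p}
\geq(6-o(1))\,m\ln\Delta .
\]
By Janson's inequality, it suffices to show that $D=o(\mu)$.

No proper nonempty subpath of a path in $\mathcal F$ has a union of pairs as its vertex set. Indeed, such a subpath would meet both halves of the path. It would thus contain $x_{a_p}$, hence $y_{b_p}$, hence the whole second half, and hence the whole first half.

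Fix $F\in\mathcal F$. Suppose that $F'\in\mathcal F\setminus\{F\}$ shares an edge with $F$ and uses exactly $j$ pairs not used by $F$. Every edge of $F$ meets two pairs, so $j\leq p-2$. For each $j$ there are $O(m^j)$ choices of $F'$. The common edges form a forest on the $2(p-j)$ common vertices, and this forest is disconnected by the previous paragraph. Hence $|F\cap F'|\leq 2(p-j)-2$, that is, $|F'\setminus F|\geq 2j+1$. Since $mq=\Delta/6$ and $mq^2=\Theta((\Delta\ln\Delta)^{1/p})$, we conclude that
\[
\frac{D}{\mu}
=O\Bigl(\sum_{j=0}^{p-2}m^jq^{2j+1}\Bigr)
=O\Bigl(\frac{(mq^2)^{p-1}}{\Delta}\Bigr)
=O\Bigl(\frac{(\Delta\ln\Delta)^{1-1/p}}{\Delta}\Bigr)=o(1).\qedhere
\]
\end{proof}

\end{document}
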